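\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cross}{Cross}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\title[Sharp tails for a deterministic walk]{Sharp tail asymptotics for the deterministic walk on the randomly oriented Manhattan lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize\noindent{\slshape{\bfseries Abstract.}
Orient the horizontal and vertical lines of $\Z^2$ by independent fair coins, and let a walker move diagonally according to the two lines through its position. Collevecchio, Hamza and Tournier proved that the walker ends up trapped on an edge. We show that the probability that this takes more than $n$ steps is $\exp(-(\gamma+o(1))n^{1/4})$, where $\gamma^4=640\pi^2(\log2)^3$, and that the number of vertices in the component of the origin has the same tail asymptotics. The probability of reaching distance $n$ is $\exp(-\frac32(\pi\log 2)^{2/3}n^{1/3})$ up to a polynomial factor. In dimension $d$, the tail exponent of the distance is $(d-1)/(d+1)$. The planar results rest on an exact formula for the winding of paths.}\par}
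\bigskip

\section{Introduction}

In the randomly oriented Manhattan lattice, every axis-parallel line of $\Z^d$ carries a direction chosen by an independent fair coin. A single coin thus affects infinitely many vertices, and a walker may come back to the same coin very far from where it first met it. The simple random walk on this lattice was shown to be superdiffusive in dimensions 2 and 3 by Ledger, T\'oth and Valk\'o~\cite{LTV}, and transient in dimension 2 by Bou-Rabee and Peres~\cite{BP}.

This paper concerns the deterministic walk introduced by Collevecchio, Hamza and Tournier~\cite{CHT}, which follows all the orientations at its current vertex at once. Their main theorem says that in the plane the walk is almost surely trapped on a single edge. They also quantified this localization by stretched exponential bounds, with an exponent between $1/4$ and $1/3$ for the distance reached, and between $1/8$ and $1/3$ for the number of vertices. We know of no later improvement of these bounds. Here we determine both exponents, together with the constants in front of them.

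The two exponents turn out to be different. The cheapest way to go far is to stay inside one wide stripe of equally oriented lines. This is the strategy behind the lower bound of~\cite{CHT}, and its cost is the one found by Donsker and Varadhan~\cite{DV} for a random walk among obstacles (see~\cite{Bou} for finer one-dimensional results). The cheapest way to survive for a long time is to spiral between two opposite stripes, so that the same favourable columns are used many times.

To show that nothing does better, we use a height function that is the difference of a function of $x$ and a function of $y$. It is the analogue of the one introduced by Pete~\cite{Pete} for corner percolation. In that model the height is constant along paths. Here it measures their winding, as the dimer height function does for the branches of a spanning tree~\cite{KPW}.

\subsection{Model and main results}

Let $U=(U_y)_{y\in\Z}$ and $V=(V_x)_{x\in\Z}$ consist of independent uniform signs. For $z=(x,y)\in\Z^2$ put
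\[z^+=z+(U_y,V_x),\]
and let $\omega$ be the directed graph with edges $(z,z^+)$. The walk $Z_t=(X_t,Y_t)$ is defined by $Z_0=o=(0,0)$ and $Z_{t+1}=Z_t^+$. A \emph{trap} is a pair of opposite edges of $\omega$, and its two endpoints are \emph{trap vertices}. The trapping time is
\[T=\inf\{t\ge0: Z_{t+2}=Z_t\}.\]
We write $\Cc(o)$ for the connected component of the origin in $\omega$, orientations being ignored. We use one result of~\cite{CHT}, namely its Theorem 2: \emph{almost surely, each component of $\omega$ is finite and contains exactly one trap}. In particular $T<|\Cc(o)|<\infty$.

\begin{theorem}\label{thm:time}
Let $\gamma=\big(640\,\pi^2(\log2)^3\big)^{1/4}\approx6.77$. Then
\[\lim_{n\to\infty}\frac{\log\P(T>n)}{n^{1/4}}=\lim_{n\to\infty}\frac{\log\P(|\Cc(o)|>n)}{n^{1/4}}=-\gamma.\]
\end{theorem}

For the distance we obtain a smaller error term. Below, $\|\cdot\|$ is any of the $\ell^p$ norms, $1\le p\le\infty$, and diameters refer to that norm. The letters $c,C$ denote positive constants whose values may change from line to line.

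\begin{theorem}\label{thm:diam}
Let $\kappa=\frac32(\pi\log2)^{2/3}\approx2.52$. For all $n\ge2$,
\[c\,e^{-\kappa n^{1/3}}\le\P\Big(\max_{t\ge0}\|Z_t\|>n\Big)\le\P\big(\diam\Cc(o)>n\big)\le n^Ce^{-\kappa n^{1/3}}.\]
\end{theorem}

\subsection{Extension to $\Z^d$}

In $\Z^d$, the $i$th coordinate of $z^+-z$ is the orientation of the line through $z$ parallel to the $i$th axis. The walk and its component are defined as before. They were shown to be bounded in~\cite{CHT}.

\begin{theorem}\label{thm:d}
Let $d\ge2$ and $\beta=\frac{d-1}{d+1}$. With constants depending on $d$, for all $n\ge1$,
\[e^{-Cn^{\beta}}\le\P\Big(\max_{t\ge0}\|Z_t\|>n\Big)\le\P\big(\diam\Cc(o)>n\big)\le Ce^{-cn^{\beta}}.\]
\end{theorem}

We do not identify the constant in the exponent when $d\ge3$, nor the exact polynomial factor in Theorem~\ref{thm:diam}.

\subsection{Definitions: stripes, paths and arcs}\label{sec:def}

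We return to the plane. Intervals are intervals of integers, and $I_n=[-n,n]$. Horizontal and vertical lines are called rows and columns.

\begin{definition}
A \emph{horizontal stripe} is a maximal interval $S$ on which $U$ is constant. Its \emph{width} is $|S|$, and its \emph{direction} is the value of $U$ on $S$, either $+1$ (eastward) or $-1$ (westward). \emph{Vertical stripes} are defined in the same way from $V$.
\end{definition}

The model is invariant under the symmetries of the square lattice, so every statement about eastward stripes applies to the three other kinds. As long as a walk stays in a horizontal stripe, its ordinate follows the partial sums of $V$. We shall often use the following observation from~\cite{CHT}: if a step leads into a column whose sign is still unknown, and onto a row that points backward, then this step belongs to a trap with probability $1/2$.

A \emph{path} always follows the orientation of $\omega$. When orientations are ignored, we regard a trap as a single edge. Almost surely, a component with $k$ vertices then has $k-1$ edges, so it is a tree. Its edges, drawn as straight segments, do not cross, since $x+y$ has the same parity at all its vertices.

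An \emph{arc} is a self-avoiding sequence of adjacent vertices in the unoriented graph. Along an arc, an edge used against its orientation cannot be followed by an edge used with its orientation, because each vertex has only one outgoing edge. (A trap may be given either orientation here.) Therefore
\begin{equation}\label{eq:arc}
\text{\emph{an arc consists of two paths, leading from its endpoints to a common vertex.}}
\end{equation}
One of the two paths may have length zero.

\subsection{Organization of the paper}

Section~\ref{sec:winding} is deterministic. It contains the winding formula and describes how a component can meet a stripe. Theorem~\ref{thm:diam} is proved in Section~\ref{sec:diam}. The lower and upper bounds of Theorem~\ref{thm:time} are proved in Sections~\ref{sec:spiral} and~\ref{sec:volume}, and Theorem~\ref{thm:d} in Section~\ref{sec:d}. Standard random walk estimates are gathered in the Appendix.

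\section{Winding of paths}\label{sec:winding}

\subsection{Height function}

Define $G,H:\Z\to\Z$ by $G(0)=H(0)=0$ and
\[G(y+1)-G(y)=\frac{U_y+U_{y+1}}2,\qquad H(x+1)-H(x)=\frac{V_x+V_{x+1}}2,\]
and let $\Phi(x,y)=H(x)-G(y)$. If $(u,v)$ is the step from $z$ and $(u',v')$ is the step from $z^+$, then
\begin{equation}\label{eq:winding}
\Phi(z^+)-\Phi(z)=u\,\frac{v+v'}2-v\,\frac{u+u'}2=\frac{uv'-vu'}2.
\end{equation}
We measure turns in right angles, counting left turns positively. If $z$ is not a trap vertex, the right-hand side of~\eqref{eq:winding} is exactly the turn that the path from $z$ makes at $z^+$. If $z$ is a trap vertex, it is zero. We may therefore define $\Phi(e)=\Phi(z)$ for each unoriented edge $e=\{z,z^+\}$.

Recall Hopf's Umlaufsatz: the turns of a simple closed polygon add up to $4$ if it is traversed counterclockwise, and to $-4$ otherwise.

\begin{remark*}
By~\eqref{eq:winding}, the turns along a cycle of $\omega$ other than a trap would add up to $0$. This gives a short proof of the fact, established in~\cite{CHT} by counting sources and traps, that there is no such cycle.
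\end{remark*}

\begin{lemma}\label{lem:turn}
The turns along an arc with first edge $e$ and last edge $e'$ add up to $\Phi(e')-\Phi(e)+j$, where $j\in\{-2,0,2\}$. If the arc or its reverse is a path, then $j=0$.
\end{lemma}

\begin{proof}
Let $z',z,z''$ be consecutive vertices of the arc, and put $\Delta=\Phi(\{z,z''\})-\Phi(\{z',z\})$. If $z^+=z''$, then $(z')^+=z$, and the turn at $z$ is $\Delta$ by~\eqref{eq:winding}. The same holds if $z^+=z'$, since reversing the arc changes the sign of both quantities.

The only inner vertex that may fall under neither case is the common vertex in~\eqref{eq:arc}. There $(z')^+=(z'')^+=z$. The paths from $z'$ and $z''$ turn at $z$ by $\epsilon'=\Phi(z)-\Phi(z')$ and $\epsilon''=\Phi(z)-\Phi(z'')$, so the turn of the arc is congruent to $\epsilon'-\epsilon''+2=\Delta+2$ modulo 4. It lies in $\{-1,0,1\}$, and $|\Delta|\le2$, so it equals $\Delta\pm2$.
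\end{proof}

\begin{lemma}\label{lem:level}
Let $z_s=(x_s,y_s)$, $0\le s\le t$, be a path with $x_0\le x_s<x_t$ for all $s<t$. Then $|\Phi(z_t)-\Phi(z_0)|\le2$.
\end{lemma}

\begin{proof}
Assume $t\ge1$. The path is self-avoiding, since its last vertex is new. From $z_t$, go one unit east, then north to a row above the path, west to column $x_0-1$, south to row $y_0$, and east to $z_0$. This closes the path into a simple counterclockwise polygon. The four new corners are left turns, and the turns at $z_0$ and $z_t$ are each $\pm\frac12$. Hence the turns at $z_1,\ldots,z_{t-1}$, which add up to $\Phi(z_{t-1})-\Phi(z_0)$, have a sum of modulus at most 1. The last step changes $\Phi$ by at most 1.
\end{proof}

\subsection{Sections of a component}

Let $\Cc$ be a finite component containing a trap, $S$ a horizontal stripe and $x$ a column. Put
\[A(S,x)=\{y\in S: (x,y)\in\Cc\text{ and $(x,y)$ is not a trap vertex}\}.\]
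A set of integers is called \emph{regular} if it is a union of at most three finite arithmetic progressions with difference 4. The next proposition treats the section of a stripe like a transversal in the Poincar\'e--Bendixson theorem.

\begin{proposition}\label{prop:section}
Let $A=A(S,x)$, and let $u$ be the direction of $S$.
\begin{enumerate}[(i)]
\item Distinct elements of $A$ differ by at least $4$.
\item The set $A$ is regular.
\item Column $x+u$ contains at least $|A|/6-1/2$ vertices of $\Cc$ on rows of direction $-u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $u=1$ and $A\neq\emptyset$, and write $v=V_x$. For $y\in S$, let $e_y$ be the edge from $(x,y)$ to $(x+1,y+v)$, and let $p_y$ be its midpoint. The other diagonal through $p_y$ is not an edge of $\omega$, as one of its orientations would require $V_x=-v$ and the other $U_y=-1$. Let $a>b$ belong to $A$. For $b<y<a$, the vertex $(x,y)$ is not a trap vertex, since $U_{y\pm1}=1$. Thus the tree $\Cc$ meets the vertical segment $[p_b,p_a]$ only at points $p_y$ with $y\in A$.

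Consider the arc of $\Cc$ with first edge $e_a$ and last edge $e_b$, and suppose that it uses no $e_y$ with $y\in A$ and $b<y<a$. We claim that
\begin{equation}\label{eq:468}
a-b\in\{4,6,8\},\quad\text{and $a-b=4$ if the arc or its reverse is a path.}
\end{equation}
Follow the arc from $p_a$ to $p_b$ and return to $p_a$ northward along the segment. This is a simple closed polygon. Since $\Phi(e_b)-\Phi(e_a)=a-b$, Lemma~\ref{lem:turn} gives $a-b+j+\theta=\pm4$, where $\theta$ is the sum of the turns at $p_a$ and $p_b$. If $e_a$ and $e_b$ are traversed in the same direction, then by~\eqref{eq:arc} the arc or its reverse is a path. In that case $j=0$ and $\theta=0$, so $a-b=4$. Otherwise, again by~\eqref{eq:arc}, $e_a$ is traversed eastward and $e_b$ westward. The polygon then turns clockwise from $(-1,-v)$ to $(0,1)$ and on to $(1,v)$, so $\theta=-2$. Hence $a-b$ equals $6-j$ or $-2-j$, and only the first is positive. This proves~\eqref{eq:468}.

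Applying~\eqref{eq:468} to consecutive elements of $A$ gives (i).

For $a\in A$, let $f(a)$ be the row of the next visit to $\{x\}\times A$ of the path from $(x,a)$. If there is no such visit, call $a$ terminal. By~\eqref{eq:468}, $f(a)=a\pm4$. As $\{x\}\times A$ contains no trap vertex, iterating $f$ always leads to a terminal element. The arc associated with two terminal elements is contained in the union of the two paths issued from them, so~\eqref{eq:468} applies and they differ by at most 8. By (i), there are at most three terminal elements. The elements leading to a given one are linked to it by steps of $\pm4$, so they form a progression with difference 4. This gives (ii).

One of these progressions has $k\ge|A|/3$ terms. The path from one of its two ends returns at least $(k-1)/2$ times to $\{x\}\times A$ before it is trapped. Each return is preceded by its own step from column $x+1$ to column $x$, and these steps start from distinct vertices. This gives (iii).
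\end{proof}

\section{Diameter of components}\label{sec:diam}

We first describe the idea. Given $U$, the row at which a path first enters column $x$ evolves like a simple random walk until it meets a westward row. The path is then trapped with probability $1/2$. Otherwise it may wander in the explored region and enter the next column on a quite different row. By Lemma~\ref{lem:level}, such a jump changes $G$ by a bounded amount only. A test function of $G$ therefore hardly feels the jumps.

Fix $n\ge2$. Let $W_U$ be $2002$ plus the sum of the two largest values of $|S\cap I_n|$, where $S$ ranges over horizontal stripes. Define $W_V$ similarly.

\begin{proposition}\label{prop:quenched}
Let $y_0\in I_n$ and $m\ge0$. Given $U$, the probability that the path from $(0,y_0)$ reaches column $m$ without leaving $[0,\infty)\times I_n$ is at most $Cn\exp\big(-\pi^2m/(2W_U^2)\big)$.
\end{proposition}

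\begin{proof}
Throughout the proof $U$ is fixed. We may set $U_y=-1$ outside $I_n$ without changing the event, and we may assume $U_{y_0}=1$. Let $w_1\ge w_2\ge0$ be the two largest widths of eastward stripes, and put
\[b_i=w_i+1,\qquad\mu=\frac{\pi}{b_1+b_2+2000}\ge\frac\pi{W_U},\qquad\lambda=\cos\mu\le e^{-\mu^2/2}.\]
Kill the path when it enters column $-1$, and let $D$ be the largest column it reaches. It suffices to prove that $\E[\lambda^{-D}]\le Cn$.

For $0\le x\le D$, let $\eta(x)$ be the row of the first visit to column $x$, and $\xi(x)=G(\eta(x))$. The event $\{D\ge x\}$ and the row $\eta(x)$ are measurable with respect to $\Fc_x=\sigma(V_0,\ldots,V_{x-1})$. By Lemma~\ref{lem:level}, $H(x)-\xi(x)$ stays within 2 of its initial value, so $|\xi(x+1)-\xi(x)|\le5$.

Let $x_0=0$. If $x_j\le D$, define
\[\tau_j=\min\{k\ge0:U_{\eta(x_j+k)}=-1\},\qquad x_{j+1}=x_j+\tau_j+1,\qquad \xi'_j=\xi(x_j)+\eta(x_j+\tau_j)-\eta(x_j).\]
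If $x_j>D$, put $x_{j+1}=\infty$. Given $\Fc_{x_j}$, either $\tau_j=0$, or $\eta(x_j+\cdot)$ is a simple random walk up to its exit time $\tau_j$ from an eastward stripe. Since $G$ has slope 1 inside such a stripe, $|\xi'_j-\xi(x_j+\tau_j)|\le1$. Thus $|\xi(x_{j+1})-\xi'_j|\le6$ whenever $x_{j+1}\le D$.

We shall find a $\mu$-Lipschitz function $\psi:\R\to[600\mu,1]$ such that, on $\{x_j\le D\}$,
\begin{equation}\label{eq:psi}
\E\big[\lambda^{-\tau_j}\psi(\xi'_j)\,\big|\,\Fc_{x_j}\big]\le1.9\,\psi(\xi(x_j)).
\end{equation}
Let us first conclude from this. We have $\psi(\xi(x_{j+1}))\le1.01\,\psi(\xi'_j)$. Given $\Fc_{x_j+\tau_j}$, the event $\{x_{j+1}\le D\}$ has probability at most $1/2$, by the observation in Section~\ref{sec:def}. Hence $a_j=\E[\lambda^{-x_j}\psi(\xi(x_j));\,x_j\le D]$ satisfies
\[a_{j+1}\le\frac{1.9\times1.01}{2\lambda}\,a_j\le0.96\,a_j.\]
So there is almost surely a last $j$ with $x_j\le D$, and for this $j$ we have $D=x_j+\tau_j$. Using~\eqref{eq:psi} once more, $\E[\lambda^{-D}]\le\frac{1.9}{600\mu}\sum_ja_j\le Cn$.

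It remains to construct $\psi$. Inequality~\eqref{eq:psi} is trivial if $\tau_j=0$. Otherwise write $g=\xi(x_j)$, and let $g-p/\mu$ and $g+q/\mu$ be the two possible values of $\xi'_j$. Here $p,q>0$, and $(p+q)/\mu$ is one more than the width of the current stripe. By Lemma~\ref{lem:SRW}, the left-hand side of~\eqref{eq:psi} is at most
\begin{equation}\label{eq:interp}
\frac{\psi(g-p/\mu)\sin q+\psi(g+q/\mu)\sin p}{\sin(p+q)},
\qquad\text{and}\qquad\frac{\sin p+\sin q}{\sin(p+q)}=\frac{\cos\frac{p-q}2}{\cos\frac{p+q}2}.
\end{equation}

If $3b_2\ge2b_1$, take $\psi=1$. Then $\frac{p+q}2\le\frac{\mu b_1}2\le\frac{3\pi}{10}$, and $1/\cos\frac{3\pi}{10}<1.9$.

If $3b_2<2b_1$, let $g_0$ be the average of $G$ over the widest eastward stripe, and take
\[\psi(g)=\cos\big(\mu\min(|g-g_0|,b_1/2)\big).\]
Put $\alpha=\mu b_2/2\le\pi/5$. The minimum of $\psi$ is $\sin(\alpha+1000\mu)$, which exceeds both $\sin\alpha$ and $600\mu$. In the widest stripe, the values of $\xi'_j$ are $g_0\pm b_1/2$, and the first expression in~\eqref{eq:interp} equals $\psi(g)$. In any other stripe, $p+q\le2\alpha$. By symmetry assume $g\le g_0$. Then $\psi(g-p/\mu)\le\psi(g)$, and $\psi(g+q/\mu)\le\psi(g)+\sin q$ by subadditivity of the sine. Since $\sin p\sin q\le\sin^2\frac{p+q}2$, the first expression in~\eqref{eq:interp} is at most
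\[\frac{\psi(g)}{\cos\alpha}+\frac{\sin p\sin q}{\sin(p+q)}\le\frac{\psi(g)}{\cos\alpha}+\frac{\sin\alpha}{2\cos\alpha}\le\frac{3\psi(g)}{2\cos(\pi/5)}<1.9\,\psi(g).\qedhere\]
\end{proof}

For $J=[x',x'']\subset I_n$, let $\Cross(J)$ be the event that some arc contained in $J\times I_n$ joins column $x'$ to column $x''$. It depends only on $U$ and $(V_x)_{x\in J}$. We call $x''-x'$ the length of $J$.

\begin{corollary}\label{cor:cross}
If $J\subset I_n$ has length $m$, then $\P(\Cross(J)\,|\,U)\le Cn^5\exp\big(-\pi^2m/(2W_U^2)\big)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:arc}, there is a column $x\in J$ that is reached, inside $J\times I_n$, by a path from column $x'$ and by a path from column $x''$. There are $O(n^3)$ choices for $x$ and the two starting points. Up to its arrival in column $x$, the first path uses only the signs $V_i$ with $i<x$, and the second only those with $i>x$. Apply Proposition~\ref{prop:quenched} to each of them.
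\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Note that
\begin{equation}\label{eq:kappa}
\min_{s>0}\Big(s\log2+\frac{\pi^2n}{2s^2}\Big)=\kappa n^{1/3},\qquad\text{attained at }s_*=\Big(\frac{\pi^2n}{\log2}\Big)^{1/3}.
\end{equation}

\noindent{\bf(Lower bound)} This is the argument of~\cite{CHT}, with the width optimized. Let $b$ be the smallest even integer larger than $s_*$. If $U_y=1$ for $|y|<b/2$, and the first $n+1$ partial sums of $V_0,V_1,\ldots$ have modulus less than $b/2$, then $X_{n+1}=n+1$. By Lemma~\ref{lem:SRW}, this has probability at least $2^{-b}\cos^{n+1}(\pi/b)\ge c\,e^{-\kappa n^{1/3}}$.

\smallskip
\noindent{\bf(Upper bound)} It suffices to treat the $\ell^1$ norm. Suppose that $\diam\Cc(o)>n$. Grow a connected subgraph of $\Cc(o)$ from $o$, one vertex at a time, until the side lengths $n_1,n_2$ of its bounding rectangle $J_1\times J_2$ satisfy $n_1+n_2\ge n$. This rectangle lies in $I_n^2$.

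There are polynomially many choices for $J_1,J_2$ and for the values $W_U=a$, $W_V=b$, so we fix them. Put $s=a+b$. Either $n_1\ge na/s$ or $n_2\ge nb/s$, and by symmetry we consider the first case. At a further polynomial cost, fix the two intervals of columns that realize $W_V$. Removing them from $J_1$ leaves at most three intervals $J$, of total length at least $(n_1-b)_+$, and $\Cross(J)$ holds for each of them. Given $U$, these events are independent of each other and of the event that $V$ is constant on each removed interval. The latter has probability at most $C2^{-b}$, and likewise $\P(W_U=a)\le n^C2^{-a}$. By Corollary~\ref{cor:cross}, each choice contributes at most
\[n^C2^{-s}\exp\Big(-\frac{\pi^2(n_1-b)_+}{2a^2}\Big),\qquad\text{where}\qquad\frac{(n_1-b)_+}{a^2}\ge\frac{n_1-b}{as}\ge\frac n{s^2}-1.\]
We conclude by~\eqref{eq:kappa}.
\end{proof}

\section{Construction of long spirals}\label{sec:spiral}

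In this section we prove the lower bound of Theorem~\ref{thm:time}. We place a westward stripe just above an eastward one and make the walk go around $k$ times. Each round moves it four rows away from the interface, in accordance with~\eqref{eq:468}, and requires two favourable signs, one at each end.

\begin{proposition}\label{prop:lower}
As $n\to\infty$, $\P(T>n)\ge\exp\big(-(\gamma+o(1))n^{1/4}\big)$.
\end{proposition}

\begin{proof}
Let $k,\ell,m\ge2$ be integers, and let $h=\ell+4k$. Define a two-sided random walk by $\Sigma(0)=0$ and $\Sigma(x+1)-\Sigma(x)=V_x$. For $a\ge0$ put
\[r_a=\min\{x\ge0:\Sigma(x)=a\},\qquad l_a=\max\{x\le0:\Sigma(x)=a\}.\]
Consider the following conditions:
\begin{enumerate}[(a)]
\item $U_y=1$ for $-h<y\le0$, and $U_y=-1$ for $0<y\le h$;
\item $r_1>m$, and $\Sigma>-\ell$ on $[l_{4k},r_{4k}]$;
\item $r_{a+2}=r_{a+1}+1$ and $l_{a+4}=l_{a+3}-1$ for $a=0,4,\ldots,4(k-1)$.
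\end{enumerate}
Assume that they hold, and that the walk is at $(l_a,0)$ for some $a$ as in (c). This is the case at time 0, with $a=0$. While the walk goes east, $Y=\Sigma(X)-a$. This lies in $(-h,0]$ for $l_a\le X<r_{a+1}$, so the walk arrives at $(r_{a+1},1)$. While it goes west, $Y+\Sigma(X+1)$ is constant, and equal to $a+3$ by (c). Thus $Y\in(0,h]$ as long as $X+1>l_{a+3}$, and the walk arrives at $(l_{a+3}-1,0)=(l_{a+4},0)$. Each of these $k$ rounds takes at least $2(m+1)$ steps, and the last one ends at a vertex not visited before. Hence $T>2km$.

Condition (a) has probability $2^{-2h}$. By Lemma~\ref{lem:SRW}, $\Sigma$ stays in $(-\ell,1)$ on $[0,m]$ with probability at least $h^{-1}\cos^m\frac\pi{\ell+1}$. It then reaches $4k$ before $-\ell$ with probability at least $1/h$. The pieces of $\Sigma$ between successive times $r_a$ are independent. For $k$ of them, (c) replaces the requirement of avoiding $-\ell$ by a stronger one, which has probability $1/2$. This costs at most a factor $2^{-k}$. In the same way, the conditions on the negative half-line have probability at least $2^{-k}/h$. Altogether,
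\[\P(T>2km)\ge h^{-3}\,2^{-2\ell-10k}\cos^m\frac\pi{\ell+1}.\]
Choose $\ell=10k\sim\big(5\pi^2n/(2\log2)\big)^{1/4}$ and $m=\lceil n/(2k)\rceil$. Then $\pi^2m/(2\ell^2)\sim\ell\log2$, and the logarithm of the right-hand side is equivalent to $-4\ell\log2\sim-\gamma n^{1/4}$.
\end{proof}

\section{Volume of components}\label{sec:volume}

Since $T<|\Cc(o)|$, the following bound completes the proof of Theorem~\ref{thm:time}.

\begin{proposition}\label{prop:upper}
As $n\to\infty$, $\P(|\Cc(o)|>n)\le\exp\big(-(\gamma+o(1))n^{1/4}\big)$.
\end{proposition}

Here is an outline. We first show that almost all of a large component consists of long pieces of path inside wide stripes. Suppose that $\nu$ such pieces run side by side, over a stretch where the partial sums of $V$ have oscillation $\ell$. By Proposition~\ref{prop:section} they need at least two stripes, and about $2\ell+4\nu$ rows in total. Each piece also needs a favourable sign in order not to be trapped when it leaves its stripe. Confining the partial sums over $n/\nu$ columns brings the total cost to
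\[(2\ell+5\nu)\log2+\frac{\pi^2n}{2\nu\ell^2},\]
whose minimum is $\gamma n^{1/4}$. These costs involve some of the same signs, and a change of measure will show that they nevertheless add up.

Throughout the section we use the scales
\[L=n^{1/4},\qquad w=\lceil L^{0.8}\rceil,\qquad M=\lceil L^{2.3}\rceil,\qquad N=\lceil L^{3.01}\rceil,\]
and $L$ is large. All $o(\cdot)$ terms are deterministic. An event holds \emph{with overwhelming probability} if its complement has probability at most $\exp(-L^{1+c})$. Such complements can be discarded in Proposition~\ref{prop:upper}. A stripe is \emph{wide} if it meets $I_N$ and has width at least $w$. The sets $A(S,x)$ now refer to $\Cc(o)$.

\subsection{Reduction to wide stripes}

\begin{lemma}\label{lem:apriori}
With overwhelming probability,
\begin{enumerate}[(i)]
\item $\Cc(o)\subset I_N^2$;
\item the wide horizontal stripes have total width at most $L^{1.01}$, so there are at most $L^{0.21}$ of them, and the same holds for the wide vertical stripes;
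\item $\Cc(o)$ is contained in a union of at most $CL^{1.01}$ rows and columns.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:diam}. If (ii) fails for $U$, then $I_{2N}$ contains $j=\lceil L^{1.01}/(2w)\rceil$ disjoint intervals of $w$ rows, on each of which $U$ is constant. This has probability at most $(CN2^{-w})^j$.

For (iii), put $r=\lceil L^{0.01}\rceil$ and call $z$ mobile if the path from $z$ leaves $z+I_r^2$. This event depends only on the rows and columns within distance $r$ of $z$, and has probability at most $e^{-cr^{1/3}}$ by Theorem~\ref{thm:diam}. Take a maximal family of mobile vertices of $I_N^2$ any two of which differ by more than $2r$ in both coordinates. By independence, it has $\lceil L\rceil$ or more members with probability at most $(CN^2e^{-cr^{1/3}})^{\lceil L\rceil}$. Otherwise, by maximality, $CLr$ rows and columns cover all mobile vertices of $I_N^2$. The remaining vertices of $\Cc(o)$ are within distance $r$ of its trap in each coordinate, so $Cr$ further rows cover them.
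\end{proof}

\begin{lemma}\label{lem:narrow}
Let $m=\lceil L^{1.9}\rceil$. On the event that row $0$ belongs to a stripe of width less than $w$,
\[\P\Big(\max_t|X_t|\ge m\,\Big|\,U\Big)\le CL^{-1/40}.\]
\end{lemma}

\begin{proof}
Fix such a $U$, and write $u_t=U_{Y_t}$. Call a time $t$ fresh if $X_t\notin\{X_0,\ldots,X_{t-1}\}$. For $0\le t\le\infty$, let $\rho_t$ be the largest value of $|V_a+\cdots+V_b|$ over intervals $[a,b]\subset\{X_s:s<t\}$, with $\rho_0=0$. We construct stopping times $t_0=0,t_1,\ldots$, each of them fresh or infinite, such that
\begin{equation}\label{eq:trials}
\rho_{t_j}\le3^jw\qquad\text{and}\qquad\P(t_j<\infty\,|\,U)\le(3/4)^j.
\end{equation}

Suppose that $t=t_j$ is finite. Put $r=3^jw$ and $e=u_{t-1}$, or $e=u_0$ if $t=0$. There is a row of direction $-e$ within distance $r+1$ of $Y_t$. This is clear if $u_s=e$ for all $s\le t$, as the walk is then still in its initial stripe. Otherwise let $s\le t$ be the last time with $u_s=-e$. The abscissa is monotone from time $s+1$ to time $t$, so $|Y_t-Y_s|\le\rho_t+1$.

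Let $t'\ge t$ be the first time at which $u_{t'}=-e$ or $|Y_{t'}-Y_t|=r+1$, and let $t_{j+1}$ be the first fresh time after $t'$. All times in $[t,t']$ are fresh, so $Y$ moves as a simple random walk during this interval. By symmetry, $u_{t'}=-e$ with conditional probability at least $1/2$. In that case the walk is trapped with probability $1/2$, and then $t_{j+1}=\infty$. In all cases $\rho_{t_{j+1}}=\rho_{t'+1}\le2r+3\le3r$. This proves~\eqref{eq:trials}.

Let $R=L^{0.9}$. As $\log(4/3)/\log3>1/4$, it follows that $\P(\rho_\infty>R\,|\,U)\le C(w/R)^{1/4}\le CL^{-1/40}$. If $\rho_\infty\le R$ and the walk reaches column $m$, then the first $m$ partial sums of $V_0,V_1,\ldots$ stay in $[-R,R]$. By Markov's inequality for the exit time, this has probability at most $(R+1)^2/m\le CL^{-0.1}$. Column $-m$ is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:wide}
With overwhelming probability, all but $o(L^4)$ vertices of $\Cc(o)$ have their row or their column in a wide stripe.
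\end{lemma}

\begin{proof}
Condition on $U$, and let $y\in I_N$ lie outside the wide stripes. With $m$ as in Lemma~\ref{lem:narrow}, let $E_x$ be the event that the path from $(x,y)$ reaches one of the columns $x\pm m$. When $x$ ranges over one residue class modulo $2m$ in $I_N$, these are $O(L^{1.11})$ independent events, each of probability at most $CL^{-0.025}$. By Chernoff's bound, at most $CL^{1.085}$ of them occur, except with probability $\exp(-L^{1.085})$. So, with overwhelming probability, for all such $y$ at most $CL^{2.985}$ of the events $E_x$, $x\in I_N$, occur.

If $(x,y)\in\Cc(o)$ and $E_x$ fails, then $x$ is within distance $m$ of the columns of the trap of $\Cc(o)$. Hence each such row contains at most $CL^{2.985}$ vertices of $\Cc(o)$. The same is true for columns. By Lemma~\ref{lem:apriori}(i) and (iii), the number of vertices to be excluded is at most $CL^{3.995}$.
\end{proof}

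\subsection{Reduction to long lanes}

Let $S$ be a horizontal stripe of direction $u$. For $y\in S$, the path from $(x,y)$ leaves $\Z\times S$ after
\[\tau=\tau(x,y)=\min\{k\ge1: y+V_x+V_{x+u}+\cdots+V_{x+(k-1)u}\notin S\}\]
steps. We say that $(x,y)$ is \emph{caught} if the edge by which it leaves is a trap, that is, if $V_{x+\tau u}=-V_{x+(\tau-1)u}$. A set $A\subset S$ is \emph{lucky at $x$} if at most one vertex of $\{x\}\times A$ is caught.

The paths from $\{x\}\times S$ are vertical translates of each other until they leave the stripe, so their exit times are distinct. As $\Cc(o)$ has only one trap, $A(S,x)$ and all its subsets are lucky at $x$. Now fix $A\subset S$ and reveal $V_x,V_{x+u},\ldots$ in this order. Each time one of the paths from $\{x\}\times A$ exits, the next sign decides whether it is caught. Consequently, if $\Q$ is a law under which each sign, given all the others, takes either value with probability at most $q\le1$, then
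\begin{equation}\label{eq:lucky}
\Q\big(A\text{ is lucky at }x\,\big|\,U,(V_{x-iu})_{i\ge0}\big)\le(|A|+1)\,q^{|A|-1}.
\end{equation}

\begin{lemma}\label{lem:long}
With overwhelming probability, only $o(L^4)$ vertices $(x,y)\in\Cc(o)$ with $y$ in a wide horizontal stripe satisfy $\tau(x,y)\le M$.
\end{lemma}

\begin{proof}
Let $k=\lceil L^{0.7}\rceil$. Call $x\in I_N$ exceptional if, for some horizontal stripe $S$, there is a progression $A\subset S\cap I_N$ with difference 4 and $k$ terms that is lucky at $x$ and satisfies $\tau(x,y)\le M$ for all $y\in A$. Given $U$, this event depends only on the restriction of $V$ to $[x-M,x+M]$. By~\eqref{eq:lucky} with $q=1/2$, its probability is at most $CNk2^{-k}$. Thus the probability that there are $j=\lceil L^{0.4}\rceil$ exceptional columns at mutual distances larger than $2M$ is at most $(CN^2k2^{-k})^j$. With overwhelming probability there are therefore at most $CL^{2.7}$ exceptional columns. By Lemma~\ref{lem:apriori}(ii), they contribute at most $CL^{3.71}$ vertices.

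Let $x\in I_N$ be any other column, and let $S$ be wide. The set $\{y\in S:\tau(x,y)>M\}$ is an interval. By Proposition~\ref{prop:section}(ii), the elements of $A(S,x)$ outside this interval form at most six progressions with difference 4, and each has fewer than $k$ terms. Summing over $x$ and $S$, and adding the two trap vertices, we get at most $CNL^{0.21}k\le CL^{3.92}$ vertices.
\end{proof}

For a horizontal stripe $S$, the map $z\mapsto z^+$ is injective on $\Z\times S$. Hence $\Cc(o)\cap(\Z\times S)$ is partitioned into maximal paths contained in $\Z\times S$. When $S$ is wide we call these paths \emph{horizontal lanes}. A \emph{column block} is an interval of columns $B=[iM,(i+1)M)$, $i\in\Z$, that meets $I_N$. A horizontal lane \emph{crosses} $B$ if it has a vertex in every column of $B$, and these $M$ vertices are then called \emph{good}. Let $\nu(B)$ be the number of horizontal lanes crossing $B$.

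Vertical lanes, row blocks, their numbers $\nu(B)$ and their good vertices are defined symmetrically. Sums over blocks include both kinds. A block is \emph{degenerate} if the lanes that cross it all have the same direction and occupy at most two stripes. This includes the case $\nu(B)=0$.

\begin{lemma}\label{lem:blocks}
With overwhelming probability,
\[|\Cc(o)|\le\sum_{B\text{ nondegenerate}}M\nu(B)+o(L^4).\]
\end{lemma}

\begin{proof}
Call a vertex of $\Cc(o)$ bad if it is good for neither kind of lane. A horizontal lane with $k$ vertices has $\min(k,M)$ vertices with $\tau\le M$. It has at most $\min(k,2M)$ vertices in blocks that it does not cross. By Lemmas~\ref{lem:wide} and~\ref{lem:long}, and the vertical version of the latter, there are $o(L^4)$ bad vertices. There are at most $\sum_BM\nu(B)$ good ones, so it remains to bound the contribution of degenerate blocks.

Let $B$ be a degenerate column block with $\nu(B)\ge1$, whose lanes have direction $u$. Some stripe $S$ contains at least half of these lanes. If $x$ and $x+u$ belong to $B$, their vertices in column $x$ are not trap vertices, so $|A(S,x)|\ge\nu(B)/2$. By Proposition~\ref{prop:section}(iii), column $x+u$ contains at least $\nu(B)/12-1/2$ vertices of $\Cc(o)$ on rows of direction $-u$. These vertices are bad unless $x+u$ lies in a wide vertical stripe, which happens for at most $L^{1.01}$ values of $x$. Thus the columns of $B$ contain at least $\frac M2\big(\nu(B)/12-1/2\big)$ bad vertices. Row blocks are similar. Summing, we find that degenerate blocks contribute $o(L^4)+O(N)=o(L^4)$.
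\end{proof}

\subsection{Change of measure}

For a column block $B$, let
\[\ell(B)=\max\Big(w,\ \max_{[a,b]\subset B}|V_a+\cdots+V_b|\Big),\]
and use $U$ in place of $V$ for row blocks. The cost of confining the partial sums is measured by
\[F=\sum_B\frac{\pi^2M}{2\ell(B)^2}.\]
The number of prescribed signs is measured by the random variable $K$, defined as the largest of the following numbers and of their vertical analogues:
\begin{enumerate}[(1)]
\item the total width of the wide horizontal stripes;
\item the sums $|S|+|S'|+|A|+|A'|$, where $S$ is a wide eastward stripe, $S'$ is a wide westward stripe, and $A\subset S$, $A'\subset S'$ are regular sets that are lucky at the same column $x\in I_N$.
\end{enumerate}

\begin{lemma}\label{lem:cost}
With overwhelming probability, $|\Cc(o)|>n$ implies $F+K\log2\ge(\gamma-o(1))L$.
\end{lemma}

\begin{proof}
We work on the events of Lemmas~\ref{lem:apriori} and~\ref{lem:blocks}. Let $B$ be a nondegenerate block, say of columns, and write $\ell=\ell(B)$, $\nu=\nu(B)$. A lane crossing $B$ visits at least $\ell-w$ rows while doing so. Within $B$, the crossing lanes of a given stripe are vertical translates of each other, at mutual distances at least 4 by Proposition~\ref{prop:section}(i). A stripe that contains $k\ge1$ of them therefore has width at least $\ell-w+4(k-1)$.

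If at least three stripes are occupied, then (1) and Lemma~\ref{lem:apriori}(ii) give $K\ge3(\ell-w)+4\nu-4L^{0.21}$. By the inequality of arithmetic and geometric means,
\[K+4w\ge\tfrac32\ell+\tfrac32\ell+4\nu\ge3(9\nu\ell^2)^{1/3}.\]
Otherwise exactly two stripes $S,S'$ are occupied, and their directions are opposite. For an inner column $x$ of $B$, the sets $A(S,x)$ and $A(S',x)$ are regular, lucky at $x$, and have at least $\nu$ elements together. By (2), $K\ge2(\ell-w)+5\nu-8$, so
\[K+4w\ge\ell+\ell+5\nu\ge3(5\nu\ell^2)^{1/3}.\]
In both cases $\ell^{-2}\ge135\,\nu/(K+4w)^3$. If $|\Cc(o)|>n$, summing over $B$ and using Lemma~\ref{lem:blocks} gives
\[F\,(K+4w)^3\ge\big(\tfrac{135}2\pi^2-o(1)\big)L^4.\]
A last application of the inequality of means yields
\[F+(K+4w)\log2\ge4\Big(F\,(K+4w)^3\,\frac{(\log2)^3}{27}\Big)^{1/4}\ge(\gamma-o(1))L,\]
and $w=o(L)$.
\end{proof}

\begin{lemma}\label{lem:moment}
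Let $K'=\min(K,\lfloor10L\rfloor)$. Then $\E\big[e^F2^{K'}\big]\le e^{o(L)}$.
\end{lemma}

\begin{proof}
If $\ell(B)=k$, the partial sums of the signs in $B$ stay in one of the $k+1$ intervals of $k+1$ integers that contain 0. By Lemma~\ref{lem:SRW}, for $w\le k\le M$,
\[\P(\ell(B)=k)\le(k+2)^2\exp\Big(-\frac{\pi^2M}{2(k+2)^2}\Big)\le Ck^2\exp\Big(-\frac{\pi^2M}{2k^2}\Big),\]
because $M/w^3\to0$. The $O(L^{0.71})$ blocks are independent, so
\[\E[e^F]\le(CM^3)^{CL^{0.71}}=e^{o(L)}.\]

Let $\Q$ be the law with density $e^F/\E[e^F]$ with respect to $\P$. Changing one sign changes at most one of the $\ell(B)$, by at most 2. It thus changes $F$ by at most $2\pi^2M/w^3=o(1)$. So under $\Q$ each sign, given all the others, takes either value with probability at most $q=\frac12+o(1)$. We claim that, uniformly in integers $0\le k\le10L$,
\begin{equation}\label{eq:K}
\Q(K\ge k)\le e^{o(L)}q^k.
\end{equation}
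If the number in (1) is at least $k$, then $I_{2N}$ contains at most $k/w+1$ disjoint intervals, with at least $k$ rows in total, on each of which $U$ is constant. There are $(CN^2)^{CL^{0.2}}=e^{o(L)}$ choices for these intervals and their signs, and each has $\Q$-probability at most $q^k$.

Suppose instead that the number in (1) is less than $k$, while a sum in (2) is at least $k$. Then $S,S'\subset I_{2N}$, and regularity leaves at most $N^C$ choices for $(S,S',A,A',x)$. Fix one. The signs of $U$ on $S\cup S'$ are correct with probability at most $q^{|S|+|S'|}$. Whether $A'$ is lucky at $x$ is determined by $(V_i)_{i\le x}$. We can therefore apply~\eqref{eq:lucky} to $A$ and then to $A'$, and this choice has probability at most $CN^2q^k$. The vertical cases are identical, and~\eqref{eq:K} follows.

Finally, $\E[e^F2^{K'}]=\E[e^F]\,\E_\Q[2^{K'}]\le e^{o(L)}\sum_{k\le10L}(2q)^k=e^{o(L)}$.
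\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
As $F\ge0$ and $10\log2>\gamma$, Lemma~\ref{lem:cost} remains true with $K'$ in place of $K$. By Markov's inequality and Lemma~\ref{lem:moment},
\[\P(|\Cc(o)|>n)\le e^{-L^{1+c}}+e^{-(\gamma-o(1))L}\,\E\big[e^F2^{K'}\big]\le e^{-(\gamma-o(1))L}.\qedhere\]
\end{proof}

\section{Higher dimensions}\label{sec:d}

Planarity was needed to identify the constant $\kappa$. The exponent alone follows from a bound that is uniform in the position after each jump, and this works in any dimension.

\begin{proof}[Proof of Theorem~\ref{thm:d}]
We may use the $\ell^\infty$ norm. Let $U_y$, $y\in\Z^{d-1}$, be the orientations of the lines parallel to the first axis. Each of the other lines lies in a single hyperplane $\{z_1=x\}$. So, given $U$, as long as a path keeps entering new hyperplanes, its last $d-1$ coordinates move as independent simple random walks.

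\smallskip
\noindent{\bf(Lower bound)} Require $U_y=1$ for $\|y\|<r$, and confine each transverse coordinate to $(-r,r)$ for $n+1$ steps. By Lemma~\ref{lem:SRW}, for $r\ge2$ this has probability at least $\exp(-Cr^{d-1}-Cn/r^2)$. Take $r$ of order $n^{1/(d+1)}$.

\smallskip
\noindent{\bf(Upper bound)} If $\diam\Cc(o)>n$, then $\Cc(o)$ has a connected subgraph of diameter $n$ that contains $o$, hence an arc in $I_n^d$ whose endpoints are at distance $n$. Property~\eqref{eq:arc} holds in every dimension. So some path advances by at least $n/2$ in a coordinate direction without leaving $I_n^d$. At the cost of a factor $Cn^d$, we fix its starting point and take the direction to be that of the positive first axis.

Let $s=\lceil n^{2/(d+1)}\rceil$, and let $p_s$ be the $s$-step transition kernel of $d-1$ independent simple random walks. Since $\sum_{y'}p_s(y,y')^2\le Cs^{-(d-1)/2}$, Hoeffding's inequality shows that
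\[\sum_{y':\,U_{y'}=-1}p_s(y,y')\ge\frac14\qquad\text{for all }y\in I_n^{d-1},\]
except with probability $Cn^{d-1}\exp(-cs^{(d-1)/2})$. Fix $U$ with this property. Suppose that the path steps forward into a new hyperplane $\{z_1=x\}$, at a point of $I_n^d$. With conditional probability at least $1/4$, it meets a line with $U_y=-1$ within $s$ steps. The first such meeting takes place in a new hyperplane, so with probability $2^{1-d}$ all transverse coordinates reverse as well and the path is trapped. Hence it reaches $\{z_1=x+s+1\}$ with conditional probability at most $1-2^{-d-1}$. By iteration, it advances by $n/2$ inside $I_n^d$ with probability at most $Ce^{-cn/s}$. Both $n/s$ and $s^{(d-1)/2}$ are of order $n^\beta$.
\end{proof}

\section*{Appendix}

The following estimates are classical. A version of the first one is in the appendix of~\cite{CHT}. We use them together with $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$ and $\log\cos\theta=-\theta^2/2+O(\theta^4)$ as $\theta\to0$.

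\begin{lemma}\label{lem:SRW}
Let $0<j<b$ be integers, let $(\Sigma_k)$ be a simple random walk started at $j$, and let $\tau$ be its exit time from $(0,b)$. For $m\ge1$,
\[\frac1b\cos^m\frac\pi b\le\sin\frac{\pi j}b\,\cos^m\frac\pi b\le\P(\tau>m)\le b\cos^m\frac\pi b.\]
If $0<\mu<\pi/b$ and $\lambda=\cos\mu$, then
\[\E[\lambda^{-\tau};\Sigma_\tau=b]\le\frac{\sin(\mu j)}{\sin(\mu b)},\qquad\E[\lambda^{-\tau};\Sigma_\tau=0]\le\frac{\sin(\mu(b-j))}{\sin(\mu b)}.\]
\end{lemma}

\begin{proof}
The function $i\mapsto\sin(\pi i/b)$ is an eigenfunction of the killed walk, so
\[\E[\sin(\pi\Sigma_m/b);\tau>m]=\sin(\pi j/b)\cos^m(\pi/b).\]
It lies between $1/b$ and $1$ for $0<i<b$, which gives the first assertion. For the second, apply Fatou's lemma to the nonnegative martingale $\lambda^{-(k\wedge\tau)}\sin(\mu\Sigma_{k\wedge\tau})$ and to its mirror image.
\end{proof}

\end{document}
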